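\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1}}
\begin{document}

\begin{center}
{\large\bf A Pooled Hybrid Method for Global Updates\\
without the Sign Problem in Quantum Spin Chains}\\[1ex]
Claude. Autonomous unpublished manuscript\\[3ex]
{\bf Abstract}
\end{center}

We present a global update for world-line Monte Carlo in which every bond carries a pool of $M$ imaginary-time histories. For any chain of $L$ sites with bounded finite-range interactions, including the frustrated chain with next-nearest-neighbor interactions, and at any inverse temperature $\beta$, we prove that $M=e^{O(1+\beta)}\ln(L/\delta)$ gives an average sign of at least $1-\delta$ and equilibrium to within $\delta$ after $O(\ln(L/\delta))$ sweeps. The bounds are uniform in large Trotter numbers, hold in continuous time, and give a cost of $Le^{O(1+\beta)}\ln^3(L/\delta)$ per independent sample.

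\bigskip

A world-line Monte Carlo calculation can fail in two ways. The Markov chain may move too slowly, or weights of opposite signs may cancel so well that no signal is left. The two standard updating rules address only the first difficulty. The heat bath rule never rejects, but it requires a sum over all candidates. The Metropolis rule requires a single ratio of weights, but that ratio must be close to one. For a global update, which changes a whole line in the Trotter direction, neither requirement is easy to meet.

Munehisa and Munehisa \cite{MM} combined the two rules for the $N$-spin chain
\begin{equation}\label{model}
H=\tfrac12\sum_i(\vec\sigma_i\cdot\vec\sigma_{i+1}+\vec\sigma_i\cdot\vec\sigma_{i+2}),
\end{equation}
re-structured into pairs of spins \cite{MM2}. They grow one line by successive heat bath steps and then apply a Metropolis test. Their evidence is numerical, for $N=8$ and Trotter numbers $n\le16$. The update does not change the average sign, which they call the $R$ ratio. Later work gave loop updates \cite{loop} and exact heat baths for single lines \cite{KRSZ}, which do not change it either. Nakamura \cite{Nak} removed the signs when the next-nearest coupling is at most half of the nearest one, a range that excludes (\ref{model}).

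Rigorous results for general chains are more recent. Crosson and Harrow \cite{CH} analyzed world-line Monte Carlo for chains that have no negative weights. Their running time is polynomial for certain Ising and XY models, and ${\rm poly}(2^{\beta\log^2(L/\delta)})$ for a general such chain. Cluster expansions give efficient Monte Carlo methods at high temperature \cite{SA}. Outside the world-line framework, the thermal state has deterministic matrix product approximations computable in almost linear time at fixed $\beta$ \cite{KAA}. It is also a mixture of matrix product states that can be sampled in polynomial time, with bond dimension doubly exponential in $\beta$ \cite{BCP}.

In this paper we give a hybrid method that provably overcomes both difficulties, for every chain and every temperature. We keep $M$ histories on each bond, sum exactly over all ways of combining them, and renew them by the Metropolis rule. The cost is nearly linear in $L$ and singly exponential in $\beta$. The idea of summing over stored samples is not ours. It appears in multilevel blocking \cite{MLB}, in Neal's pools of states \cite{Neal} and in product-form estimators \cite{KCJ}. Closest to our method is that of Todo \cite{Todo}, who runs a Metropolis chain on random projectors in a tensor network and observes numerically that the average sign approaches one as their rank grows. Our contribution is a construction for quantum chains for which both the sign and the convergence can be bounded.

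We now describe the method. Take an open chain of $L\ge2$ sites, each of dimension at most $q$, with $H=\sum_{b=1}^{L-1}h_b$. The real symmetric term $h_b$ acts on sites $b$ and $b+1$. We write it as
\begin{equation}\label{dec}
-h_b=\sum_\alpha c_{b\alpha}\,A_{b\alpha}\otimes B_{b\alpha},\qquad
c_{b\alpha}\ge0,\qquad \Lambda_b\equiv\sum_\alpha c_{b\alpha}\le1,
\end{equation}
with real matrices of norm $\|A_{b\alpha}\|,\|B_{b\alpha}\|\le\frac12$. The condition on $\Lambda_b$ fixes the unit of energy. We put $C=e^{2\beta}$.

Every chain with bounded finite-range interactions reduces to this form. Neighboring spins are grouped into sites, so that (\ref{model}) has $q=4$. A ring is folded into an open chain by merging opposite sites. A complex $H$ is replaced by two uncoupled copies $H\otimes1+1\otimes\bar H$. This is the map $X\mapsto HX+XH$, which is real in a product basis of Hermitian matrices.

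Let $H_e$ and $H_o$ be the sums over even and odd bonds, let $\tau=\beta/n$, and let $Z=\Tr(e^{-\tau H_e}e^{-\tau H_o})^n$. We allow $n=\infty$, meaning $Z=\Tr e^{-\beta H}$. A {\it history} of bond $b$ is a finite set of events $(s,\alpha)$ with $0\le s<\beta$. Let $\mu_b$ be the Poisson distribution in which events of type $\alpha$ occur at rate $c_{b\alpha}$, as in \cite{AN}. For $n=\infty$ events are ordered by time. For finite $n$ they are ordered first by Trotter slice, within a slice with even bonds before odd ones, and then by time.

Define $T_i(\omega_{i-1},\omega_i)$ as the trace of the ordered product of the matrices $B_{i-1,\alpha}$ for the events of $\omega_{i-1}$ and $A_{i\alpha}$ for the events of $\omega_i$. The empty product is the identity, and $\omega_0=\omega_L=\emptyset$. This trace is the exact sum over the line of site $i$ in the Trotter direction. Expanding the exponentials in power series gives
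\begin{equation}\label{rep}
z\equiv\E\prod_{i=1}^LT_i(\omega_{i-1},\omega_i)=e^{-\beta\sum_b\Lambda_b}Z .
\end{equation}
Throughout, $\E$ is the average over independent histories drawn from the $\mu_b$.

A configuration of our simulation is a {\it pool} $(\omega_b^1,\dots,\omega_b^M)$ on each bond. Its weight is
\begin{equation}\label{W}
W=P_1\cdots P_{L-1}\prod_{i=1}^LT_i,\qquad P_bf=\frac1M\sum_{a=1}^Mf(\omega_b^a).
\end{equation}
This sum of $M^{L-1}$ terms is a product of $M\times M$ matrices. We have $\E W=z$ for every $M$, so no approximation has been made. The distribution $\pi$ to be sampled has density $|W|/\E|W|$ with respect to independent histories, and its average sign is
$$R=z/\E|W|.$$

One {\it sweep} visits $b=1,\dots,L-1$ in turn. At bond $b$ we draw a whole new pool from $\mu_b$ and accept it with probability $\min(1,|W_{\rm new}/W_{\rm old}|)$, always accepting if $W_{\rm old}=0$. Each such step satisfies detailed balance for $\pi$.

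For measurements let $O$ be a product of real one-site operators of norm at most one on $\nu$ sites. Inserting them at time $0$ in the corresponding $T_i$ turns $W$ into $W_O$, with $\E W_O=z\langle O\rangle$. Our estimator $\hat O$ is $W_O/W$ cut off at $\pm\Gamma$, where $\Gamma=5(20C^2)^\nu$. We set $\hat O=0$ if $W=0$.

Our first result holds for every Trotter number and has explicit constants.

\head{Theorem 1.} {\it For all $n\le\infty$ and all $M$,
$$\E W^2\le(1+C^2/M)^{L-1}z^2 .$$
In particular, if $M\ge10C^2L$ then $R\ge0.95$, and a Metropolis step that renews all pools at once has equilibrium acceptance rate at least $3/4$.}

\medskip
The main result is that far smaller pools suffice.

\head{Theorem 2.} {\it There is an absolute constant $c_0$ for which the following holds with $K=e^{c_0(1+\beta)}$. Let $K\le n\le\infty$, $0<\delta\le\frac14$ and $M\ge K\ln(L/\delta)$. Draw the initial pools from the $\mu_b$ and perform $t=\lceil\log_2(2L/\delta)\rceil$ sweeps. Then
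\begin{itemize}
\item[\rm(a)] $R\ge1-\delta$;
\item[\rm(b)] the final pools are distributed within $\delta$ of $\pi$ in total variation;
\item[\rm(c)] the mean of $\hat O$ on the final pools is within $3\Gamma\delta$ of $\langle O\rangle$.
\end{itemize}
For the smallest allowed $M$, the expected number of arithmetic operations is at most $q^3e^{O(1+\beta)}L\ln^3(L/\delta)$, whatever the value of $n$.}

\medskip
We turn to the proofs. For an interval $I$ of sites, call the bonds within $I$ inner and the two bonds leaving $I$ outer. Let $z_I(\omega,\omega')$ and $W_I(\omega,\omega')$ be defined as in (\ref{rep}) and (\ref{W}), using only the sites of $I$, with the histories of the outer bonds fixed to $\omega$ and $\omega'$. Omitted arguments are $\emptyset$. Thus $z_I>0$, and $\E W_I(\omega,\omega')=z_I(\omega,\omega')$. We write $II'$ for the union of adjacent intervals. The letter $c$ denotes absolute constants that may change from line to line.

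\head{Lemma 1.} {\it If $\omega$ and $\omega'$ contain $k$ events in all, then $|z_I(\omega,\omega')|\le2^{-k}z_I$. Moreover $z_Iz_{I'}/C\le z_{II'}\le z_Iz_{I'}$.}

\pf{Proof.} Let $n$ be finite and put $X_I=e^{-\tau H_e/2}e^{-\tau H_o/2}$, with inner bonds only. The partition function of $I$ is the Schatten norm $Z_I=\|X_I\|_{2n}^{2n}$. An even outer bond acts on a site that no even inner bond touches, and likewise for odd bonds. Hence
$$z_I(\omega,\omega')/z_I=Z_I^{-1}\Tr\prod_{j=1}^nU_jX_IV_jX_I^\dagger ,$$
where $U_j$ and $V_j$ are the products of the matrices of the even and odd outer events in slice $j$. H\"older's inequality gives the first claim. If $b$ joins $I$ to $I'$, then $X_{II'}$ is $X_I\otimes X_{I'}$ multiplied on one side by $e^{-\tau h_b/2}$. So $Z_{II'}\ge e^{-\beta\|h_b\|}Z_IZ_{I'}$, and the lower bound follows from $\Lambda_b+\|h_b\|\le2$. The upper bound follows from the first claim and $z_{II'}=\E\,z_I(\emptyset,\omega_b)z_{I'}(\omega_b,\emptyset)$. The case $n=\infty$ is the limit $n\to\infty$. $\Box$

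\medskip
Fix the histories on a set $S$ of inner bonds of $I$, and let $f_S$ be the average of $\prod_{i\in I}T_i$ over the remaining inner bonds. It is a product of $|S|+1$ factors of the form $z_J(\cdot,\cdot)$. By Lemma 1, for any outer histories,
\begin{equation}\label{fS}
|f_S|\le C^{|S|}z_I .
\end{equation}

\pf{Proof of Theorem 1.} $W^2$ is an average over two independent choices of one pool member per bond. Each bond belongs independently, with probability $1/M$, to the set $S$ where the two choices coincide. Given $S$, the expectation is $\E f_S^2\le C^{2|S|}z^2$. Averaging over $S$ proves the inequality. For $M\ge10C^2L$ we get $R\ge z/(\E W^2)^{1/2}\ge e^{-0.05}>0.95$. With $W'$ an independent copy of $W$, the acceptance rate is
$$\frac{\E\min(|W|,|W'|)}{\E|W|}\ge1-\frac{\E|W-W'|}{2z}\ge1-\sqrt{(e^{0.1}-1)/2}>\frac34 .\qquad\Box$$

For Theorem 2 we need to know that the histories at the two ends of a long interval almost decouple.

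\head{Lemma 2.} {\it For $0<\eta\le\frac14$ there is an integer $2\le\ell\le ce^{10\beta}\ln^2(1/\eta)$ such that, if $c(1+\beta)^2\ell^2\eta^{-1}\ln(1/\eta)\le n\le\infty$ and $\ell\le|I|\le2\ell$, then for all $\omega,\omega'$
$$D\equiv\frac{z_I(\omega,\omega')}{z_I}-\frac{z_I(\omega,\emptyset)\,z_I(\emptyset,\omega')}{z_I^2}\quad\mbox{satisfies}\quad|D|\le\eta .$$}

\pf{Proof.} Let $\zeta=e^{-\lambda}$ with $\lambda\ge1$. We show $|D|\le c\zeta$ and then take $\zeta=\eta/c$. By Lemma 1 we may assume that the number $k$ of events satisfies $1\le k\le2\lambda$. Here $H$ denotes the Hamiltonian of $I$ and $\langle\cdot\rangle$ its thermal average. We use the Lieb--Robinson bound \cite{LR} in the following form. If an operator of norm at most one on one or two adjacent sites is evolved for a real time $y$, then dropping the terms of the Hamiltonian farther than $r$ from it changes the result by at most $ce^{c|y|-r}$.

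{\it Step 1: equal times.} This step is the clustering argument of Kimura and Kuwahara \cite{KK}, which we include to fix the constants. Put $m=\lceil e^{4\beta}\lambda\rceil$ and $r=\lceil c(1+\beta)(\beta m+\lambda)\rceil$. Let $O$ and $O'$ have norm at most one and act on opposite sides of $m$ disjoint windows of $2r$ sites each. We claim
\begin{equation}\label{eqtime}
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le c\zeta .
\end{equation}

Let $b_j$ be the middle bond of window $j$, and put $H_x=H-(1-x)\sum_jh_{b_j}$. Quantum belief propagation \cite{QBP} states that $e^{-\beta H}=\Theta(1)e^{-\beta H_0}\Theta(1)^\dagger$, where $\Theta(0)=1$ and
$$\frac{d\Theta}{dx}=-\frac\beta2\sum_j\Phi_j\Theta,\qquad
\Phi_j=\int\frac2{\pi\beta}\ln\coth\frac{\pi|y|}{2\beta}\;e^{iyH_x}h_{b_j}e^{-iyH_x}\,dy .$$
The kernel is a probability density that gives mass at most $e^{-\pi Y/\beta}$ to $|y|>Y$. Restricting $H_x$ to window $j$ therefore changes $\Phi_j$ by at most $\epsilon'=ce^{-r/(c(1+\beta))}$. It replaces $\Theta(1)$ by a product $\prod_j\Theta_j$, with $\Theta_j$ acting on window $j$ and $\|\Theta_j^{\pm1}\|\le e^{\beta/2}$. By Duhamel's formula the error is at most $\frac12\beta me^{\beta m/2}\epsilon'$. Since $\Tr e^{-\beta H_0}\le e^{\beta m}\Tr e^{-\beta H}$, the normalized state changes in trace norm by at most $2\beta me^{2\beta m}\epsilon'\le\zeta$.

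Take two copies of the modified state. Put $\rho=e^{-\beta H_0}\otimes e^{-\beta H_0}$, $Q_j=\Theta_j^\dagger\Theta_j\otimes\Theta_j^\dagger\Theta_j$ and $O_-=O\otimes1-1\otimes O$. The covariance of $O$ and $O'$ is
$$\tfrac12\Tr\Big(\rho\,O_-O'_-\prod_jQ_j\Big)\Big/\Tr\Big(\rho\prod_jQ_j\Big).$$
The numerator vanishes if some of the $Q_j$ are replaced by constants. Indeed, exchanging the two copies to the left of one such $b_j$ reverses the sign of $O_-$ and preserves every other factor. So in the numerator we may replace each $Q_j$ by $Q_j-e^{-2\beta}$, which lies between $0$ and $(1-e^{-4\beta})Q_j$. These operators commute with each other and with $O_-O'_-$. The covariance is thus at most $2(1-e^{-4\beta})^m\le2\zeta$ in modulus, which proves (\ref{eqtime}).

{\it Step 2: $n=\infty$.} Let the events have matrices $O_1,\dots,O_k$ and times $s_1\le\dots\le s_k$, and put $O_j(w)=e^{-wH}O_je^{wH}$. Then $D=D(s)$, where
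$$D(w)=\Big\langle\prod_jO_j(w_j)\Big\rangle-\Big\langle\prod_{j\in\omega}O_j(w_j)\Big\rangle\Big\langle\prod_{j\in\omega'}O_j(w_j)\Big\rangle$$
is entire in $w\in\mathbb C^k$. H\"older's inequality gives $|D(w)|\le2$ whenever ${\rm Re}\,w$ lies in the simplex $0\le x_1\le\dots\le x_k\le\beta$. Put
$$\Psi(w)=D(w)\exp\Big(\sum_j(w_j-s_j)^2/k\beta^2\Big).$$
By the three-lines theorem, $\sup_y|\Psi(x+iy)|$ is a log-convex function of $x$ on the simplex. It is therefore largest at a vertex.

At a vertex each $x_j$ is $0$ or $\beta$. By cyclicity of the trace, all three averages in $D(x+iy)$ then contain only the operators $O_j(iy_j)$, evolved in real time, with those having $x_j=\beta$ moved to the front. If some $|y_j|$ exceeds $Y=\beta\sqrt{k\lambda}$, the Gaussian factor gives $|\Psi|\le2e\zeta$. Otherwise we replace each $O_j(iy_j)$ by an operator acting within $r'=\lceil c(Y+\lambda)\rceil$ sites of its end of $I$, with total error at most $c\zeta$. The left operators now commute with the right ones, and (\ref{eqtime}) applies to their products provided $|I|\ge2mr+2r'+2$. Hence $|D|=|\Psi(s)|\le c\zeta$, with a length $\ell\le ce^{10\beta}\lambda^2$.

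{\it Step 3: finite $n$.} Divide $[0,\beta)$ into the $n$ slices and note that $\|H\|\le2\ell$. Both for finite $n$ and in continuous time, slice $j$ contributes to the trace a factor $(U_j+E_j)e^{-\tau H}$. Here $U_j$ is the product of the matrices of its outer events, which is the same in both cases because the two ends commute. The error obeys $\|E_j\|\le c\tau^2\ell^2$ if the slice has no outer event, and $\|E_j\|\le c\tau\ell$ otherwise. Expanding in the $E_j$ and using H\"older's inequality, we see that the two traces differ by at most
$$2\big(e^{c(k\tau\ell+n\tau^2\ell^2)}-1\big)\Tr e^{-\beta H}.$$
This is at most $c\zeta\Tr e^{-\beta H}$ once $n\ge(1+\beta)^2\ell^2\lambda/\zeta$. Applying this to the four quantities in $D$ completes the proof. $\Box$

\medskip
From now on we fix $\eta=e^{-c_1(1+\beta)}$, with the absolute constant $c_1$ so large that the length $\ell$ of Lemma 2 satisfies
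\begin{equation}\label{small}
\eta\,\ell\,C^4\le10^{-7},
\end{equation}
and we put $\kappa=1000C^2\eta$. For large $c_0$ the condition on $n$ in Lemma 2 follows from $n\ge K$.

A {\it test} consists of an interval $J$ with $|J|\le4\ell$ and a choice, for each outer bond of $J$, of either $\emptyset$ or one member of its pool. Calling these $\omega$ and $\omega'$, the test is passed if
$$|W_J(\omega,\omega')-z_J(\omega,\omega')|\le\eta z_J .$$
There are at most $4\ell L(M+1)^2$ tests. A configuration that passes them all is {\it good}. The same definition applies to a subinterval of the chain with fixed outer histories, which we regard as pools with one member. Tests occur only in the proof and are not part of the algorithm.

Define
$$G_I=\frac{W_I(\omega,\omega')}{W_I},\quad u_I(\omega)=G_I(\omega,\emptyset),\quad v_I(\omega')=G_I(\emptyset,\omega'),\quad\Delta_I=G_I-u_Iv_I .$$
Bounds on these functions refer to arguments that are pool members or $\emptyset$. If $P$ is the pool average on the bond joining $I$ to $I'$, put
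$$g(I,I')=P(v_Iu_{I'})=W_{II'}/(W_IW_{I'}).$$
From $G_{II'}=P(G_IG_{I'})/g$ we obtain by multiplying out
\begin{equation}\label{rec}
v_{II'}=v_{I'}+\frac{P(v_I\Delta_{I'})}g,\qquad
\Delta_{II'}=\frac{P(\Delta_I\Delta_{I'})}g-\frac{P(\Delta_Iu_{I'})P(v_I\Delta_{I'})}{g^2},
\end{equation}
together with the mirror image of the first identity for $u_{II'}$.

\head{Lemma 3.} {\it In a good configuration every interval has $W_I>0$, $|u_I|,|v_I|\le2$ and $|G_I|\le5$. If $|I|\ge\ell$ then $|\Delta_I|\le\kappa^{\lfloor|I|/\ell\rfloor}$. For adjacent intervals, $g(I,I')$ is within $180C\eta$ of a number in $[1/C,1]$ that does not depend on the pools. In particular $g\ge1/(2C)$.}

\pf{Proof.} Let $|I|<2\ell$. The tests give $W_I>0$ and show that $G_I$ is within $3\eta$ of $z_I(\omega,\omega')/z_I$. So $|G_I|\le1+3\eta$ by Lemma 1, and if $|I|\ge\ell$ then $|\Delta_I|\le11\eta$ by Lemma 2.

Let $I^-$ and $I^+$ be the first and last $\ell$ sites of $I$ if $|I|\ge2\ell$, and let both be $I$ otherwise. We prove by induction on $|I|$ that $W_I>0$, that the bound on $\Delta_I$ holds, and that
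$$|u_I-u_{I^-}|\le44C\eta,\qquad|v_I-v_{I^+}|\le44C\eta .$$
These imply the bounds on $u_I$, $v_I$ and $G_I$.

Suppose they hold for adjacent $I$ and $I'$, and put $J=I^+$, $J'=I'^-$. Then $g(I,I')$ is within $176C\eta$ of $g(J,J')$. Since $|JJ'|\le4\ell$, the tests put $g(J,J')$ within $4\eta$ of $z_{JJ'}/(z_Jz_{J'})$, which lies in $[1/C,1]$. This gives the claim about $g$ for such a pair.

Now let $|I|\ge2\ell$ and write $I=I_1I^+$. Then $W_I=gW_{I_1}W_{I^+}>0$, and (\ref{rec}) gives
$$|v_I-v_{I^+}|\le2\cdot11\eta\cdot2C,\qquad
\sup|\Delta_I|\le11\eta(2C+16C^2)\sup|\Delta_{I_1}|\le\kappa\sup|\Delta_{I_1}| .$$
The bound on $u_I$ follows by splitting off $I^-$ instead. $\Box$

\head{Lemma 4.} {\it Let $p=\eta^2M/(2000C^2\ell^2)\ge2$. For $|J|\le4\ell$ and fixed $\omega,\omega'$, independent inner pools fail the test with probability at most $e^{-p}$, and $\E W_J(\omega,\omega')^2\le4z_J^2$.}

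\pf{Proof.} Writing $P_b=\mu_b+(P_b-\mu_b)$ on each inner bond gives
$$W_J(\omega,\omega')-z_J(\omega,\omega')=\sum_{S\ne\emptyset}\ \prod_{b\in S}(P_b-\mu_b)\,f_S .$$
For independent centered variables and $p\ge2$ one has $\|\sum_a\xi_a\|_p^2\le(p-1)\sum_a\|\xi_a\|_p^2$ \cite{Rio}. Hence $\|(P_b-\mu_b)f\|_p\le2\sqrt{p/M}\,\|f\|_p$. We apply this to one bond at a time, with the other variables fixed, and use (\ref{fS}). The result is
$$\|W_J(\omega,\omega')-z_J(\omega,\omega')\|_p\le\big[(1+2C\sqrt{p/M})^{4\ell}-1\big]z_J\le\eta z_J/e .$$
The first claim follows from Markov's inequality, and the second from Lemma 1. $\Box$

\medskip
Bad configurations are thus rare among independent draws, but they might still carry most of the weight $|W|$. The next lemma excludes this. Put
$$\epsilon=4\ell L(M+1)^2(t+2)^{4\ell+1}\cdot72C^2e^{-p/2}.$$
The quantities $C$, $\ell$ and $1/\eta$ are all $e^{O(1+\beta)}$, and $\ln(t+2)\le c\ln(L/\delta)$. So for large $c_0$ the hypothesis $M\ge K\ln(L/\delta)$ gives $p\ge2$ and $\epsilon\le\delta/4$.

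\head{Lemma 5.} {\it For every interval $I$, all fixed $\omega,\omega'$, and the event $F$ that a given test on an interval $J\subset I$ fails,
\begin{equation}\label{bad}
\E|W_I(\omega,\omega')|\le6z_I,\qquad\E\big[|W_I(\omega,\omega')|;F\big]\le72C^2e^{-p/2}z_I .
\end{equation}}

\pf{Proof.} We use induction on $|I|$. Write $I=I_1JI_2$, omitting empty pieces. Then $W_I(\omega,\omega')$ is an average, over members of the outer pools of $J$, of products $W_{I_1}(\omega,\cdot)W_J(\cdot,\cdot)W_{I_2}(\cdot,\omega')$. Condition on these outer pools. The first factor, the last factor, and the pair consisting of the middle factor and $F$ are then independent. The induction hypothesis, Lemma 4 and the Cauchy--Schwarz inequality give
$$\E\big[|W_I(\omega,\omega')|;F\big]\le6z_{I_1}\cdot2z_Je^{-p/2}\cdot6z_{I_2},$$
and Lemma 1 gives the second claim.

Summing over the tests in $I$ with outer histories $\omega,\omega'$, we see that bad configurations contribute at most $\epsilon z_I$ to $\E|W_I(\omega,\omega')|$. The same argument bounds their contribution to $\E|W_I|$. Since $\E W_I=z_I$, it follows that $\E[W_I;{\rm good}]\le(1+\epsilon)z_I$. By Lemma 3,
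$$\E|W_I(\omega,\omega')|\le5(1+\epsilon)z_I+\epsilon z_I\le6z_I .\qquad\Box$$

\pf{Proof of Theorem 2.} (a) By Lemma 3, $W<0$ only in bad configurations. Summing (\ref{bad}) over the tests gives
\begin{equation}\label{abs}
\E[|W|;{\rm bad}]\le\epsilon z,\qquad z\le\E|W|\le(1+2\epsilon)z .
\end{equation}
Hence $R\ge1-2\epsilon\ge1-\delta$.

(b) We use a coupling of Dobrushin type. Let $X$ be the chain of the theorem and let $Y$ start independently from $\pi$. Both use the same proposed pools and the same uniform random numbers for acceptance. Each bond then has $t+2$ possible pools, namely the two initial ones and the $t$ proposals. Let $\mathcal G$ be the event that every configuration assembled from them is good.

A test involves at most $4\ell+1$ bonds, so $\mathcal G$ requires at most $4\ell L(M+1)^2(t+2)^{4\ell+1}$ tests to be passed. The initial state $Y_0$ has density at most $|W(Y_0)|/z$ with respect to independent draws. The proof of the second bound in (\ref{bad}) applies to each of these tests, if we condition on all $t+2$ pools of the outer bonds of $J$. Therefore $\mathcal G$ fails with probability at most $\epsilon$.

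Fix initial states and proposals in $\mathcal G$, so that only the uniform numbers remain random. At bond $b$ put $I=[1,b]$ and $I'=[b+1,L]$. The Metropolis ratio is $g_{\rm new}/g_{\rm old}$, where $g=g(I,I')$ is evaluated with the new or the old pool at $b$. By Lemma 3 it differs from $1$ by at most $360C\eta\cdot2C\le\kappa$. So both chains accept with probability at least $1-\kappa$, and they then agree at $b$.

Suppose next that $X$ and $Y$ agree on all bonds $b'$ with $|b'-b|<k\ell$, where $k\ge1$. If $|I|\le k\ell$ they have the same $v_I$. Otherwise they have the same $v_J$, where $J$ consists of the last $k\ell$ sites of $I$, and (\ref{rec}) gives $|v_I-v_J|\le4C\kappa^k$ in each chain. The same holds for $u_{I'}$. Thus $g_{\rm old}$ and $g_{\rm new}$ each differ between the chains by at most $32C\kappa^k$, and the two ratios differ by at most $192C^2\kappa^k$. Consequently, if the chains agree at $b$ and their nearest disagreement is at distance $d$, the step separates them at $b$ with probability at most
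$$\phi(d)=192C^2\kappa^{\max(1,\lfloor d/\ell\rfloor)} .$$
For $d<\ell$ this uses only that both ratios are within $\kappa$ of $1$.

Let $d_b$ be the probability that the chains disagree at $b$. The step at $b$ replaces it by at most
$$\kappa d_b+\sum_{b'\ne b}\phi(|b-b'|)\,d_{b'}\le1153\,C^2\ell\kappa\max_{b'}d_{b'}\le\tfrac12\max_{b'}d_{b'},$$
by (\ref{small}). Each sweep therefore at least halves $\max_bd_b$. After $t$ sweeps $X\ne Y$ with probability at most $\epsilon+L2^{-t}\le\delta$. Since $Y$ is still distributed according to $\pi$, this proves (b).

(c) Cut the chain on both sides of each of the $\nu$ marked sites. This makes at most $2\nu$ cuts and leaves at most $\nu+1$ unmarked intervals. At a marked site the trace with the insertion is bounded by the dimension of the site, which equals both $W_{\{i\}}$ and $z_{\{i\}}$. In a good configuration Lemma 3 then gives $|W_O|\le5^{\nu+1}(2C)^{2\nu}W=\Gamma W$, so that $|W|\hat O=W_O$.

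The same cuts show that each marked site multiplies the first bound of (\ref{bad}), and the $L^2$ norm in Lemma 4, by at most $6C^2$. The proof of the second bound of (\ref{bad}) then yields $\E[|W_O|;{\rm bad}]\le(6C^2)^\nu\epsilon z\le\Gamma\epsilon z$. With (\ref{abs}) we obtain
$$\big|\E[|W|\hat O]-z\langle O\rangle\big|\le2\Gamma\epsilon z .$$
So the mean of $\hat O$ under $\pi$ is within $4\Gamma\epsilon\le\Gamma\delta$ of $\langle O\rangle$. By (b), using the final pools instead adds at most $2\Gamma\delta$.

Finally we count operations. Before a sweep we store the partial products of (\ref{W}) from the right, and during the sweep we update those from the left. Each step then needs $O(M^2)$ values of $T_i$, and a value involving $k$ events costs $O(q^3(1+k))$. The number of events in a drawn pool is Poisson with mean at most $M\beta$, so the largest of the $t+1$ pools drawn for a bond has $O(M(1+\beta))$ events on average. The total is $O(q^3(1+\beta)LM^2t)$. $\Box$

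\medskip
For chains without negative weights the method also produces ordinary world-line configurations.

\head{Corollary.} {\it Fix $q$, and let the $h_b$ be bounded with nonpositive off-diagonal elements. For $e^{O(1+\beta)}\le n\le\infty$, the world-line distribution can be sampled to within $\delta$ in total variation with an expected $e^{O(1+\beta)}L\ln^3(L/\delta)$ operations.}

\pf{Proof.} Subtract a constant so that all elements of $h_b$ are nonpositive. In (\ref{dec}) take $A$ and $B$ to be $\frac12$ times matrix units, rescaling the energy by a constant. Then $T_i\ge0$. After the $t$ sweeps, choose one member of each pool with probability proportional to $\prod_iT_i$. Then choose the states along each line with probability proportional to their term in the trace $T_i$. Both are exact heat bath choices, made sequentially from stored partial products.

If the pools follow $\pi$, averaging over the unchosen members shows that the chosen histories have density $\prod_iT_i/z$. By the expansion leading to (\ref{rep}), the lines then have exactly the world-line distribution. Theorem 2(b) completes the proof. $\Box$

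\medskip
In summary, pools of logarithmic size make the Metropolis ratios of global updates close to one and remove the negative signs, up to a weight that is exponentially small in the pool size. This holds at every temperature for all finite-range chains, including the model (\ref{model}). For chains without signs it replaces the quasi-polynomial world-line sampling time of \cite{CH} by a nearly linear one, using a different Markov chain.

The results have limits. The cost is exponential in $\beta$, so they do not reach the ground state. Convergence is proved from freshly drawn pools, not from an arbitrary start. For $n<K$ we prove only Theorem 1, with pools of size proportional to $L$. The constants are far from optimal and we report no simulations, so we make no claim of practical advantage over matrix product methods.

\end{document}
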